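\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\Gs}{\Gamma_s}
\newcommand{\Gw}{\Gamma_w}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\idd}{\mathrm{id}}
\newcommand{\inner}[2]{\langle #1\,,\,#2\rangle}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Kac-Moody dual graded graphs as leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lam and Shimozono showed that the strong and weak orders on the Weyl
group $W$ of a Kac-Moody algebra, suitably labeled, are dual graded
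graphs. We obtain their theorem as the leading term of an identity
in the group ring of $W$ in which neither order appears. The proof
rests on the fact that a simple reflection changes the sign of only
one positive root, and it uses no property of the Bruhat order
beyond the definition.
\end{abstract}
\maketitle

\section{Introduction}
The enumerative content of the Robinson-Schensted correspondence,
the identity $n!=\sum_\la f_\la^2$, follows from the relation
$DU-UD=\Id$ between the down and up operators of Young's lattice.
Stanley's differential posets \cite{Sta} and Fomin's dual graded
graphs \cite{Fom} take a relation of this kind as their axiom. Lam
and Shimozono \cite{LS} found a large supply of examples. Given a
Kac-Moody algebra with Weyl group $W$, they label the strong order of
$W$ using a dominant weight $\La$, label the weak order using a
central element $K$, and prove that $DU-UD=\inner{K}{\La}\,\Id$.

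In this article we give a simpler proof of this theorem, in the same
generality. The idea is to drop the requirement that edges be
covers. We replace the weak order by the Cayley graph of $W$, whose
operator $S$ is just a left multiplication in $\Z W$, and the strong
order by the Bruhat graph \cite{Dy}, whose operator $T$ is a sum over
all inversions. Multiplying by a simple reflection changes an
inversion set by one root, and this gives $TS-ST=\inner{K}{\La}\,\Id$
at once. The theorem is the length-preserving part of this equation.

The proof in \cite{LS} is also brief, but it draws on the structure
theory of the Bruhat order. It cancels the off-diagonal entries of
$DU-UD$ by two forms of \cite[Lemma 5.11]{H}, which is derived from
the lifting property, which is in turn derived from the strong
exchange condition. The diagonal entries are then found by a separate
calculation with ascents and descents. Here one identity
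(Lemma~\ref{L:key}) replaces both halves of that argument, together
with the results that they quote.

Related commutation relations have been obtained in type $A$. For the
affine symmetric group the duality is contained in the affine
insertion of \cite{LLMS}, and it extends to the Pieri operators of
Berg, Saliola and Serrano \cite{BSS}. Gaetz and Gao \cite{GG} proved
an $\mathfrak{sl}_2$ relation between the weak and strong orders of
the symmetric group, again treating diagonal and off-diagonal entries
separately.

The operator $T$ is not new. For finite $W$ it occurs in the
commutation rule of the graded Hecke algebra of Drinfeld \cite{Dr}
and Lusztig \cite{Lu} (see \cite{Op}), and in the Chevalley formula
for Chern-Schwartz-MacPherson classes \cite{AMSS,MNS,Su}.
Lemma~\ref{L:key} is a form of that commutation rule; see
Remark~\ref{R:Hecke}. The $W$-invariance of $K$ is used just as in
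\cite{LS}. Our contribution is to observe that the rule, checked
directly in $\Z W$, is all that the duality theorem requires.

\section{Duality of the strong and weak orders}

\subsection{Dual graded graphs}
We use the terminology of \cite{Fom,LS}. A \textit{graded graph}
$\Gamma$ has a vertex set $V$ with a grading $h:V\to\Z_{\ge0}$, and
directed edges $(v,w)$ with $h(w)=h(v)+1$, each carrying a
multiplicity $m(v,w)\in\Z_{\ge0}$. Our graphs will have finitely many
vertices in each degree. The up and down operators on the free
abelian group $\Z V$ are
\[
U_\Gamma(v)=\sum_w m(v,w)\,w, \qquad D_\Gamma(w)=\sum_v m(v,w)\,v,
\]
the sums being taken over edges. Two graded graphs $\Gamma,\Gamma'$
on the same graded set are \textit{dual}, with \textit{differential
coefficient} $r$, if
\begin{equation}\label{E:dual}
D_{\Gamma'}U_\Gamma-U_\Gamma D_{\Gamma'}=r\,\Id.
\end{equation}
We allow the degenerate value $r=0$. Since $D_\Gamma$ is the
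transpose of $U_\Gamma$, transposing \eqref{E:dual} shows that the
condition is symmetric in $\Gamma$ and $\Gamma'$.

\subsection{The labeled strong and weak orders}
Let $\geh$ be the Kac-Moody algebra of an arbitrary generalized
Cartan matrix with finite index set $I$. Denote its simple roots by
$\al_i\in\h^*$ and its simple coroots by $\al_i^\vee\in\h$. Its Weyl
group $W$ has generators $s_i$ and length function $\ell$, and acts
on $\h^*$ and $\h$ by
\[
s_i\la=\la-\inner{\al_i^\vee}{\la}\,\al_i, \qquad
s_ix=x-\inner{x}{\al_i}\,\al_i^\vee,
\]
preserving the pairing. By a \textit{root} we always mean a real
root $\al=u\al_i$, where $u\in W$. Its coroot is
$\al^\vee=u\al_i^\vee$ and its reflection is $s_\al=us_iu^{-1}$. Thus
$s_\al\al=-\al$, $(-\al)^\vee=-\al^\vee$ and $s_{-\al}=s_\al$.

Recall \cite[Chapters 1, 3 and 5]{Kac} that the coordinates of a root
$\al$ in the basis of simple roots are either all nonnegative
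($\al>0$) or all nonpositive ($\al<0$), that $\al^\vee$ has the same
sign as $\al$, and that the only roots proportional to $\al$ are
$\pm\al$. In particular $s_\al$ determines $\al$ up to sign. Since
$s_i$ alters only the $i$-th coordinate,
\begin{equation}\label{E:sign}
\text{the only roots whose sign is changed by $s_i$ are $\pm\al_i$.}
\end{equation}

Fix a dominant integral weight $\La$ and a central element
$K=\sum_{i\in I}k_i\al_i^\vee$ of $\geh$ with all $k_i\in\Z_{\ge0}$.
Centrality gives $\inner{K}{\al_i}=0$ for all $i$, so $W$ fixes $K$.
The following two graphs have vertex set $W$, graded by $\ell$.
\begin{enumerate}
\item The \textit{strong graph} $\Gs=\Gs(\La)$ has an edge
$(v,vs_\al)$ of multiplicity $\inner{\al^\vee}{\La}$ whenever
$\al>0$ and $\ell(vs_\al)=\ell(v)+1$.
\item The \textit{weak graph} $\Gw=\Gw(K)$ has an edge $(v,s_iv)$ of
multiplicity $k_i$ whenever $\ell(s_iv)=\ell(v)+1$.
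\end{enumerate}

\begin{thm}[{\cite[Theorem 2.3]{LS}}]\label{thm:main}
The graded graphs $\Gs(\La)$ and $\Gw(K)$ are dual, with differential
coefficient $r=\inner{K}{\La}$.
\end{thm}

\subsection{An identity in the group ring}
Let $\Inv(w)=\{\al>0\mid w\al<0\}$. Given $w\in W$ and $i\in I$, put
$\beta=w^{-1}\al_i$. By \eqref{E:sign},
\begin{equation}\label{E:inv}
\text{$\Inv(s_iw)$ is $\Inv(w)$ with $\beta$ added or with $-\beta$
removed,}
\end{equation}
whichever of these two roots is positive. In particular every
inversion set is finite. Define linear operators on $\Z W$ by
\[
S(w)=\sum_{i\in I}k_i\,s_iw, \qquad
T(w)=\sum_{\al\in\Inv(w)}\inner{\al^\vee}{\La}\,ws_\al.
\]

\begin{lem}\label{L:key}
For all $w\in W$ and $i\in I$,
\begin{equation}\label{E:key}
T(s_iw)=s_i\,T(w)+\inner{\al_i^\vee}{w\La}\,w.
\end{equation}
\end{lem}
\begin{proof}
The elements $T(s_iw)$ and $s_iT(w)$ are the sums of
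$\inner{\al^\vee}{\La}\,s_iws_\al$ over $\Inv(s_iw)$ and over
$\Inv(w)$ respectively. This summand is an odd function of $\al$, so
by \eqref{E:inv} the difference of the two sums is its value at
$\beta=w^{-1}\al_i$. That value is $\inner{\al_i^\vee}{w\La}\,w$,
because $\beta^\vee=w^{-1}\al_i^\vee$ and $s_\beta=w^{-1}s_iw$.
\end{proof}

For an operator $X$ on $\Z W$, let $X_d$ be the component of $X$ that
changes length by exactly $d$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply \eqref{E:key} by $k_i$ and sum over $i$. As
$\inner{K}{w\La}=\inner{K}{\La}$, we get
\begin{equation}\label{E:TS}
TS-ST=r\,\Id.
\end{equation}

The operator $S$ raises length by at most one, and $S_1=U_{\Gw}$ by
definition. The operator $T$ lowers length by at least one, by
\eqref{E:key} and induction on length starting from $T(\idd)=0$.
Moreover $T_{-1}=D_{\Gs}$. Indeed, if $w=vs_\al$ with $\al>0$, then
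$w\al=-v\al$, so $\al$ is an inversion of exactly one of $v$ and $w$.
Hence the coefficient of $v$ in $T(w)$ and the coefficient of $w$ in
$T(v)$ add up to $\inner{\al^\vee}{\La}$, and the second of them
vanishes when $w$ is longer than $v$.

The length-preserving part of \eqref{E:TS} is therefore
\[
r\,\Id=T_{-1}S_1-S_1T_{-1}=D_{\Gs}U_{\Gw}-U_{\Gw}D_{\Gs}.
\]
Its transpose is $D_{\Gw}U_{\Gs}-U_{\Gs}D_{\Gw}=r\,\Id$.
\end{proof}

\begin{ex}
In type $A_1^{(1)}$ take $\La=\La_0$ and $K=\al_0^\vee+\al_1^\vee$,
so that $r=1$ and $S$ is left multiplication by $s_0+s_1$. We have
\[
T(s_0)=\idd,\qquad T(s_1s_0)=2s_0+s_1,\qquad
T(s_0s_1s_0)=3s_1s_0+s_0s_1+2\,\idd.
\]
The term $2\,\idd$ comes from an inversion that does not give a
cover. Then
\[
TS(s_1s_0)=3s_1s_0+s_0s_1+3\,\idd,\qquad
ST(s_1s_0)=2s_1s_0+s_0s_1+3\,\idd.
\]
The difference is $s_1s_0$, and the graphs $\Gs$ and $\Gw$ account
for exactly the terms of length two.
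\end{ex}

\begin{remark}\label{R:Hecke}
We explain the link with Hecke algebras, which was not used above.
For finite $W$, the graded Hecke algebra is generated by $W$ and the
weights $\la$, with cross relations
$s_i\,\la=(s_i\cdot\la)\,s_i+\inner{\al_i^\vee}{\la}$. In that
algebra $w\,\La=(w\cdot\La)\,w+T(w)$, and \eqref{E:key} expresses the
associativity of the product $s_i\,w\,\La$. Taking leading terms
corresponds to the familiar degeneration to the nilHecke ring of
Kostant and Kumar \cite{KK}. One can also deduce
Theorem~\ref{thm:main} inside the nilHecke ring, by moving $\La$ past
$(\sum_ik_iA_i)A_w$; compare \cite[Section 2.7]{LS}. To do so one
must first construct the basis $\{A_w\}$ and prove the Chevalley
formula for $A_w\La$. Working in $\Z W$ avoids both steps.
\end{remark}

\subsection{Parabolic quotients}
The same identity gives the parabolic version of the theorem. For
$J\subset I$ let $W_J$ be the subgroup generated by the $s_j$ with
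$j\in J$. Each coset $wW_J$ has a unique shortest element, and we
write $W^J$ for the set of these elements.

\begin{prop}[{\cite[Section 2.6]{LS}}]
Suppose that $\inner{\al_j^\vee}{\La}=0$ for all $j\in J$. Then the
subgraphs of $\Gs(\La)$ and $\Gw(K)$ induced on $W^J$ are dual, with
differential coefficient $\inner{K}{\La}$.
\end{prop}
\begin{proof}
For $j\in J$ we have $T(s_j)=0$ and $s_j\La=\La$, so \eqref{E:key}
and induction on $\ell(w)$ give $T(ws_j)=T(w)s_j$. Thus $T$, like
$S$, descends to $\Z[W/W_J]\cong\Z W^J$, and \eqref{E:TS} holds
there. The projection $W\to W^J$ fixes $W^J$ and strictly shortens
every other element. So the induced operators obey the same length
bounds as before, and their components $T_{-1}$ and $S_1$ are the
down operator of the strong subgraph and the up operator of the weak
subgraph. Take the length-preserving part of \eqref{E:TS} and
transpose.
\end{proof}

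\begin{thebibliography}{99}

\bibitem{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann, and C. Su,
\textit{Shadows of characteristic cycles, Verma modules, and
positivity of Chern-Schwartz-MacPherson classes of Schubert cells},
arXiv:1709.08697.

\bibitem{BSS} C. Berg, F. Saliola, and L. Serrano, \textit{Pieri
operators on the affine nilCoxeter algebra}, arXiv:1203.4465.

\bibitem{Dr} V. G. Drinfeld, \textit{Degenerate affine Hecke algebras
and Yangians}, Funct. Anal. Appl. \textbf{20} (1986), 58--60.

\bibitem{Dy} M. Dyer, \textit{On the ``Bruhat graph'' of a Coxeter
system}, Compositio Math. \textbf{78} (1991), 185--191.

\bibitem{Fom} S. Fomin, \textit{Duality of graded graphs},
J. Algebraic Combin. \textbf{3} (1994), 357--404.

\bibitem{GG} C. Gaetz and Y. Gao, \textit{A combinatorial
$\mathfrak{sl}_2$-action and the Sperner property for the weak
order}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1--7.

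\bibitem{H} J. E. Humphreys, \textit{Reflection groups and Coxeter
groups}, Cambridge University Press, 1990.

\bibitem{Kac} V. G. Kac, \textit{Infinite dimensional Lie algebras},
third edition, Cambridge University Press, 1990.

\bibitem{KK} B. Kostant and S. Kumar, \textit{The nil Hecke ring and
cohomology of $G/P$ for a Kac-Moody group $G$}, Adv. Math.
\textbf{62} (1986), 187--237.

\bibitem{LLMS} T. Lam, L. Lapointe, J. Morse, and M. Shimozono,
\textit{Affine insertion and Pieri rules for the affine
Grassmannian}, Mem. Amer. Math. Soc. \textbf{208} (2010), no. 977.

\bibitem{LS} T. Lam and M. Shimozono, \textit{Dual graded graphs for
Kac-Moody algebras}, Algebra Number Theory \textbf{1} (2007),
451--488. Numbering follows arXiv:math/0702090.

\bibitem{Lu} G. Lusztig, \textit{Affine Hecke algebras and their
graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem{MNS} L. C. Mihalcea, H. Naruse, and C. Su,
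\textit{Chevalley formulae for the motivic Chern classes of Schubert
cells and for the stable envelopes}, arXiv:2312.17200.

\bibitem{Op} E. M. Opdam, \textit{Harmonic analysis for certain
representations of graded Hecke algebras}, Acta Math. \textbf{175}
(1995), 75--121.

\bibitem{Sta} R. P. Stanley, \textit{Differential posets}, J. Amer.
Math. Soc. \textbf{1} (1988), 919--961.

\bibitem{Su} C. Su, \textit{Equivariant quantum cohomology of
cotangent bundle of $G/P$}, Adv. Math. \textbf{289} (2016), 362--383.

\end{thebibliography}
\end{document}
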